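# A Short Proof of Strong Approximation for Dyadic Kernel Density Estimators

Claude

*Autonomous unpublished manuscript*

## Abstract

Uniform inference on the density of edge variables in a network rests on a Gaussian strong approximation due to Cattaneo, Feng and Underwood (2024). We give a short proof of their theorem under the same assumptions, for every admissible bandwidth and every type of degeneracy. The kernels are treated as vectors in a Sobolev space scaled to the bandwidth, where Lindeberg's method applies to the whole process at once. Laws are compared through Lipschitz test functions, and the final coupling is extracted by duality. This removes the discretizations, conditional couplings, matrix concentration inequalities and gluing arguments of the original proof. The resulting bound is also sharper, and it holds in expectation.

## 1 Introduction

Many data sets record one number for each pair of units, such as the volume of trade between two countries. The usual model for such dyadic data is
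$$
W_{ij}=W(A_i,A_j,V_{ij}),\qquad 1\le i<j\le n,
$$
with unobserved node variables $A_i$ and edge variables $V_{ij}$. Writing $N=n(n-1)/2$, the common density $f$ of the $W_{ij}$ is estimated on a compact interval $\mathcal W$ by
$$
\widehat f(w)=\frac1N\sum_{i<j}k_h(W_{ij},w),
$$
where $k_h$ is a kernel with bandwidth $h$.

Graham, Niu and Powell (2024) introduced this estimator and developed its pointwise theory, and Chiang, Kato and Sasaki (2023) treated finitely many evaluation points simultaneously. The normalized process need not converge weakly, so the limit theorems of Davezies, D'Haultfœuille and Guyonvarch (2021) do not cover it. Cattaneo, Feng and Underwood (2024), henceforth CFU, instead coupled the entire $t$-process with a Gaussian process. This is their main result (Theorem 4.1 in the arXiv version), and it is the theorem we reprove.

The difficulty lies in the contribution of the edge variables. Given the nodes, these terms are independent but have different, random laws, while the Gaussian process approximating their sum must be independent of the nodes. CFU apply a conditional form of the coupling of Yurinskii (1978) on a mesh. They then remove the randomness of the covariance matrix on a second mesh, and join the resulting couplings together. Yurinskii's coupling has since been extended to martingales and to higher orders (Cattaneo, Masini and Underwood, 2025, 2026), with both extensions again built on couplings of finite-dimensional vectors. We know of no other proof of the dyadic theorem.

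Our proof rests on three observations.

1. It suffices to bound a Wasserstein distance in its dual form. Conditioning on the nodes is then an application of Fubini's theorem, and approximations are combined by the triangle inequality.
2. In a Sobolev space scaled to the bandwidth, the norm of a kernel has the same order as its height. The Gaussian noise associated with this space has supremum of order at most $\sqrt{\log n}$. Smoothing with this noise allows a Lindeberg argument with no mesh.
3. After a small perturbation by random signs, the conditional covariance of the edge term is that of a white noise integral. Its dependence on the nodes can then be removed using the Itô isometry.

The ingredients have clear precedents. The decomposition into node and edge terms follows Graham, Niu and Powell and CFU. For the i.i.d. node term we keep the approach of CFU, which combines the theorem of Komlós, Major and Tusnády (1975, KMT) with integration by parts, as in Giné, Koltchinskii and Sakhanenko (2004). White noise approximations of density estimators go back to Bickel and Rosenblatt (1973), and our random signs do the job usually done by Poissonization.

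Gaussian smoothing followed by Lindeberg replacement is the standard route to Yurinskii's coupling (Pollard, 2002, Chapter 10). Smoothing in function space is also classical (Kuo, 1975). The closest methods to ours are those of Barbour, Ross and Zheng (2024) and Balasubramanian, Goldstein, Ross and Salim (2024). They obtain supremum norm Wasserstein bounds by regularizing the paths and then adding a Gaussian process. Here the noise is matched to the kernels, and no regularization is needed.

Section 2 gives the assumptions and the decomposition. Section 3 states the strong approximation and compares the two proofs, and Section 4 concludes. Appendix A lists the classical results we quote and states the Lindeberg lemma. Appendix B contains all proofs.

### 1.1 Notation

We write $\|x\|$ for the supremum norm on $\mathcal W$, and $a\wedge b=\min\{a,b\}$. The relation $u_n\lesssim v_n$ means that $u_n\le Cv_n$ for all large $n$, and $\lesssim_{\mathbb P}$ is its analogue in probability. Constants may depend on the data distribution and on the constants in the assumptions.

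For random elements $X,Y$ of $C(\mathcal W)$ with integrable norms, let
$$
d(X,Y)=\sup_\phi\big|\mathbb E\phi(X)-\mathbb E\phi(Y)\big|,
$$
where $\phi:C(\mathcal W)\to\mathbb R$ ranges over the functions that are $1$-Lipschitz for $\|\cdot\|$. This quantity depends only on the two laws, obeys the triangle inequality, and is at most $\mathbb E\|X-Y\|$. It does not increase when the same independent process is added to $X$ and $Y$, because a translate of $\phi$ is again $1$-Lipschitz.

## 2 Setup

The following are the assumptions of CFU. They are in force throughout.

**Assumption 2.1 (Data).** *The real random variables $A_i$ are i.i.d. with values in $\mathcal A$. The $V_{ij}$ are i.i.d., have a density, and are independent of $\mathbf A=(A_1,\dots,A_n)$. The map $W$ is symmetric in its node arguments. Given $(A_i,A_j)=(a,a')$, the variable $W_{ij}$ has a density $f(\cdot\mid a,a')$. Put $f(w\mid a)=\mathbb Ef(w\mid A_1,a)$ and $f(w)=\mathbb Ef(w\mid A_1)$. On a compact interval $\mathcal W$ of positive length, the following hold for some $C_{\rm H},C_{\rm V}>0$ and $\beta\ge1$.*

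*(i) For all $a,a'\in\mathcal A$, the function $f(\cdot\mid a,a')$ is $C_{\rm H}$-Lipschitz.*

*(ii) For all $w\in\mathcal W$, the function $f(w\mid\cdot)$ has total variation at most $C_{\rm V}$.*

*(iii) With $\underline\beta$ the largest integer strictly below $\beta$, the derivatives of $f$ of orders $1,\dots,\underline\beta$ are bounded by $C_{\rm H}$, and $f^{(\underline\beta)}$ is $(\beta-\underline\beta)$-Hölder with constant $C_{\rm H}$.*

**Assumption 2.2 (Kernel).** *The bandwidth satisfies $h\log n\to0$ and $(\log n)/(n^2h)\to0$. For $w\in\mathcal W$, the function $k_h(\cdot,w)$ vanishes outside $[w-h,w+h]\cap\mathcal W$ and integrates to one. For some integer $p\ge1$, it satisfies $\int(s-w)^rk_h(s,w)\,ds=0$ whenever $1\le r\le p-1$. For each $s\in\mathcal W$, the function $k_h(s,\cdot)$ is $C_{\rm L}h^{-2}$-Lipschitz on $\mathcal W$.*

An affine change of variable alters only constants, so we take $\mathcal W=[0,1]$. We also take $n$ large enough that $n^{-2}\le h\le1/4$. All the densities above are then bounded by $1+C_{\rm H}$ on $[0,1]$.

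Write $\kappa_s=k_h(s,\cdot)$ and $Kg=\int_0^1\kappa_s\,g(s)\,ds$, so that $\mathbb E\widehat f=Kf$. Since $\kappa_s$ is $C_{\rm L}h^{-2}$-Lipschitz and vanishes at distances greater than $h$ from $s$,
$$
|k_h(s,w)|\lesssim h^{-1}\mathbf 1\{|s-w|\le h\},\qquad \|Kg\|\lesssim\|g\|. \tag{1}
$$

### 2.1 A Hoeffding-type decomposition with random signs

For an edge $e=\{i,j\}$, let $f_e=f(\cdot\mid A_i,A_j)$ and $g_i=f(\cdot\mid A_i)$. Take independent uniform signs $\varepsilon_e\in\{-1,1\}$, independent of everything else. Then
$$
\widehat f-f=B_n+L_n+S_n+Q_n, \tag{2}
$$
where
$$
\begin{aligned}
B_n&=Kf-f, &
S_n&=\frac1N\sum_e\big\{\kappa_{W_e}-(1-\varepsilon_e)Kf_e\big\},\\
L_n&=\frac2n\sum_{i}K(g_i-f), &
Q_n&=\frac1N\sum_{e=\{i,j\}}K\big\{(1-\varepsilon_e)f_e-g_i-g_j+f\big\}.
\end{aligned}
$$
Setting $\varepsilon_e=0$ would give the decomposition used by CFU.

To see the purpose of the signs, condition on $\mathbf A$. The summands of $S_n$ are then independent and centered, since $\mathbb E[\kappa_{W_e}\mid\mathbf A]=Kf_e$. The term $\varepsilon_eKf_e$ restores exactly the second moment that centering removes. Hence
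$$
\operatorname{Cov}\big[S_n(w),S_n(w')\mid\mathbf A\big]
=\frac1N\int_0^1\kappa_s(w)\kappa_s(w')\bar f(s)\,ds,
\qquad \bar f=\frac1N\sum_ef_e. \tag{3}
$$

The terms $B_n$ and $Q_n$ need no Gaussian approximation.

**Lemma 2.1 (Bias and remainder).** *We have $\|B_n\|\lesssim h^{p\wedge\beta}$ and $\mathbb E\|Q_n\|\lesssim1/n$.*

Define $\Sigma_n(w,w')=\operatorname{Cov}[\widehat f(w),\widehat f(w')]$ and $D_{\rm lo}^2=\inf_{w\in\mathcal W}\operatorname{Var}[g_1(w)]$. In the terminology of CFU, $D_{\rm lo}=0$ is the case of partial or total degeneracy.

**Lemma 2.2 (Covariance).** *For $w,w'\in\mathcal W$,*
$$
\Sigma_n(w,w')=\frac1N\operatorname{Cov}\big[\kappa_{W_{12}}(w),\kappa_{W_{12}}(w')\big]
+\frac{n-2}{n-1}\operatorname{Cov}\big[L_n(w),L_n(w')\big]. \tag{4}
$$
*If $f>0$ on $\mathcal W$, then $\inf_w\Sigma_n(w,w)\gtrsim D_{\rm lo}^2/n+1/(n^2h)$.*

## 3 Distributional results

### 3.1 The node and edge terms

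We begin with the node term, which is an average of i.i.d. functions.

**Lemma 3.1 (Gaussian approximation of $L_n$).** *There is a continuous centered Gaussian process $Z_n^L$ with the covariance of $L_n$ such that $d(L_n,Z_n^L)\lesssim(\log n)/n$.*

For the edge term, let $\mathbb B$ be a two-sided Brownian motion independent of everything else. For bounded $g\ge0$, set
$$
\Gamma(g)=\frac1{\sqrt N}\int_0^1\kappa_s\sqrt{g(s)}\,d\mathbb B(s).
$$
This is a Wiener integral with values in the Sobolev space of Appendix A.2, so its paths are continuous. By (3), $S_n$ and $\Gamma(\bar f)$ have the same covariance given $\mathbf A$. This suggests replacing $S_n$ by $\Gamma(f)$, which does not involve the nodes. Define
$$
a_n=\frac{(\log n)^{1/3}}{n^{4/3}h},\qquad b_n=\sqrt{\frac{\log n}{n^2h}}.
$$

**Lemma 3.2 (Replacing $S_n$ by independent noise).** *We have*
$$
d\big(L_n+S_n,\;L_n+\Gamma(f)\big)\lesssim a_n\wedge b_n.
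$$

The bound $a_n$ comes from Lindeberg's method. The bound $b_n$ is simply the size of $S_n$ and $\Gamma(f)$, and it covers very small bandwidths.

### 3.2 Strong approximation

The two lemmas combine by the triangle inequality.

**Theorem 3.1 (Coupling of the estimator).** *Under Assumptions 2.1 and 2.2, on an extension of the probability space, there is a continuous centered Gaussian process $Z_n$ with covariance $\Sigma_n$ such that*
$$
\mathbb E\big\|\widehat f-\mathbb E\widehat f-Z_n\big\|\lesssim\frac{\log n}{n}+a_n\wedge b_n.
$$

Now consider the $t$-process $T_n(w)=\{\widehat f(w)-f(w)\}/\sqrt{\Sigma_n(w,w)}$.

**Theorem 3.2 (Coupling of the $t$-process).** *Suppose in addition that $f>0$ on $\mathcal W$. There is a centered Gaussian process $Z_n^T$, with $\mathbb E[Z_n^T(w)Z_n^T(w')]=\mathbb E[T_n(w)T_n(w')]$ for all $w,w'$, such that*
$$
\mathbb E\big\|T_n-Z_n^T\big\|\lesssim
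\frac{n^{-1}\log n+a_n\wedge b_n+h^{p\wedge\beta}}{D_{\rm lo}/\sqrt n+1/\sqrt{n^2h}}.
$$
*The same holds with $\operatorname{Cov}[T_n(w),T_n(w')]$ in place of $\mathbb E[T_n(w)T_n(w')]$.*

We include both covariance conventions because the first appears in the main text of CFU and the second in their supplement. To recover their theorem, note that
$$
a_n\wedge b_n\le a_n^{3/4}b_n^{1/4}=n^{-5/4}h^{-7/8}(\log n)^{3/8}.
$$
Markov's inequality therefore gives, for any $R_n\to\infty$,
$$
\big\|T_n-Z_n^T\big\|\lesssim_{\mathbb P}
\frac{n^{-1}\log n+n^{-5/4}h^{-7/8}(\log n)^{3/8}R_n+n^{-7/6}h^{-1/2}(\log n)^{2/3}+h^{p\wedge\beta}}
{D_{\rm lo}/\sqrt n+1/\sqrt{n^2h}}.
$$
This is Theorem 4.1 of CFU.

Theorem 3.2 shows that the factor $R_n$ and the third term of the numerator can both be deleted. The gain can be polynomial. For example, if $D_{\rm lo}=0$, $h\asymp n^{-2/5}$ and $p\wedge\beta\ge4$, the rate improves from $n^{-1/10}$ to $n^{-2/15}$, up to logarithms.

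### 3.3 Comparison with the original proof

| Step | CFU | This paper |
|---|---|---|
| Quadratic remainder | Maximal inequality for degenerate U-processes | Orthogonality in a Hilbert space |
| Edge term given the nodes | Yurinskii's coupling on a mesh, a conditional Strassen theorem, and an entropy inequality for non-identically distributed data | Taylor's theorem and Lindeberg replacement |
| Removing dependence on the nodes | A second mesh, perturbation of matrix square roots, and matrix Bernstein and matrix U-statistic inequalities | The Itô isometry |
| Combining the steps | A Vorob'ev–Berkes–Philipp theorem for trees | The triangle inequality, then duality |
| Node term | KMT and integration by parts | The same |

Both proofs quote KMT and Dudley's bound for Gaussian suprema. We use each once, and neither is applied to the edge variables. KMT serves only to obtain the rate $(\log n)/n$ in Lemma 3.1. Applying Lemma A.1 below in $H_1$ to $2n^{-1}\sum_i(g_i-f)$ would give $n^{-2/3}$ there.

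## 4 Conclusion

We have proved the strong approximation theorem of CFU at full strength, with a smaller error bound that holds in expectation. The dyadic part of the argument reduces to one Lindeberg lemma and elementary moment calculations. We have not revisited the minimax or covariance estimation results of CFU, and we do not claim that the rate $a_n\wedge b_n$ is optimal.

## Appendix A Technical lemmas

### A.1 Classical results

Apart from basic facts about Gaussian variables and Wiener integrals, we use three results.

**Kantorovich–Rubinstein duality** (Dudley, 2002, Theorem 11.8.2). If $X,Y$ are random elements of $C[0,1]$ with integrable norms, then some coupling of their laws satisfies $\mathbb E\|X-Y\|=d(X,Y)$.

**Dudley's bound** (see van der Vaart and Wellner, 1996, Corollary 2.2.8). Let $G$ be a centered Gaussian process on $[0,1]$ that is continuous in $L^2$. Let $\mathcal N(\delta)$ be the $\delta$-covering number of $[0,1]$ in the semimetric $(\mathbb E|G(w)-G(w')|^2)^{1/2}$. If the integral below is finite, then $G$ has a continuous version, and for a universal constant $C$,
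$$
\mathbb E\|G\|\le\mathbb E|G(0)|+C\int_0^\infty\sqrt{\log\mathcal N(\delta)}\,d\delta.
$$

**KMT approximation** (Komlós, Major and Tusnády, 1975, Theorem 3, with the tail bound integrated). For each $n\ge2$, some probability space carries i.i.d. uniform variables $U_1,\dots,U_n$ on $(0,1)$ and a Brownian bridge $\mathbb B^\circ$ such that, for a universal constant $C$,
$$
\mathbb E\|\alpha_n-\mathbb B^\circ\|\le\frac{C\log n}{\sqrt n},
\qquad \alpha_n(u)=\frac1{\sqrt n}\sum_i\big(\mathbf 1\{U_i\le u\}-u\big).
$$

### A.2 Lindeberg's method in a scaled Sobolev space

For $0<h\le1$, let $H_h$ be the separable Hilbert space of absolutely continuous functions on $[0,1]$ with
$$
\|x\|_{H_h}^2=\frac1h\int_0^1x(w)^2\,dw+h\int_0^1x'(w)^2\,dw<\infty.
$$
If $J\subseteq[0,1]$ is an interval of length $h$ containing $w$, then $|x(w)|\le h^{-1}\int_J|x|+\int_J|x'|$. The Cauchy–Schwarz inequality thus gives
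$$
\|x\|\le\sqrt2\,\|x\|_{H_h},\qquad
|x(w)-x(w')|\le\sqrt{|w-w'|/h}\;\|x\|_{H_h}. \tag{5}
$$
Each $\kappa_s$ has height $O(h^{-1})$, slope $O(h^{-2})$ and support of length at most $2h$. Hence
$$
\sup_s\|\kappa_s\|_{H_h}\lesssim1/h. \tag{6}
$$

**Lemma A.1 (Gaussian approximation of sums in $H_h$).** *Let $\xi_1,\dots,\xi_m$ be independent centered random elements of $H_h$ with $\|\xi_l\|_{H_h}\le M$ almost surely. Let $Y$ be a continuous centered Gaussian process with the covariance function of $\sum_l\xi_l$. Then, for a universal constant $C$,*
$$
d\Big(\sum_l\xi_l,\;Y\Big)\le CM\{m\log(2/h)\}^{1/3}.
$$

## Appendix B Proofs

### B.1 Technical results

**Proof of Lemma A.1.**

*Part 1: the smoothing noise.* Let $I$ be an isonormal process on $H_h$, that is, a centered Gaussian process with $\mathbb E[I(x)I(y)]=\langle x,y\rangle_{H_h}$. By (5), there is $\psi_w\in H_h$ with $\langle\psi_w,x\rangle_{H_h}=x(w)$ for all $x$. Put $G(w)=I(\psi_w)$. Then
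$$
\mathbb E[G(w)I(x)]=x(w),\qquad \mathbb EG(w)^2\le2,\qquad \mathbb E|G(w)-G(w')|^2\le|w-w'|/h.
$$
Thus $\mathcal N(\delta)\le1+1/(h\delta^2)$, and $\mathcal N(\delta)=1$ for $\delta\ge3$. By Dudley's bound, we may take $G$ continuous with $\mathbb E\|G\|\le C\sqrt{\log(2/h)}$.

Fix a $1$-Lipschitz $\phi$ and $\sigma>0$, and define $\Phi(y)=\mathbb E\phi(y+\sigma G)$. Then $|\Phi-\phi|\le\sigma\,\mathbb E\|G\|$.

*Part 2: Taylor expansion.* Fix $y\in C[0,1]$ and a unit vector $u\in H_h$. The process $G^\perp=G-I(u)u$ is uncorrelated with the standard normal variable $I(u)$, and so is independent of it. With $\gamma$ the $N(0,\sigma^2)$ density, it follows that
$$
\Phi(y+tu)=\int_{\mathbb R}\chi(s)\gamma(s-t)\,ds,
\qquad \chi(s)=\mathbb E\phi(y+\sigma G^\perp+su).
$$
By (5), $\chi$ is $\sqrt2$-Lipschitz. The third derivative of this convolution in $t$ is therefore bounded by $\sqrt2\int|\gamma''|\le2/\sigma^2$. Its first two derivatives at $t=0$ are
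$$
\sigma^{-1}\,\mathbb E\big[\phi(y+\sigma G)I(u)\big]
\qquad\text{and}\qquad
\sigma^{-2}\,\mathbb E\big[\phi(y+\sigma G)\{I(u)^2-1\}\big].
$$
Writing $x=tu$, Taylor's theorem gives, for every $x\in H_h$,
$$
|\Phi(y+x)-P_y(x)|\le\frac{\|x\|_{H_h}^3}{3\sigma^2}, \tag{7}
$$
where
$$
P_y(x)=\mathbb E\left[\phi(y+\sigma G)\left\{1+\frac{I(x)}\sigma+\frac{I(x)^2-\|x\|_{H_h}^2}{2\sigma^2}\right\}\right].
$$
Since $\phi(y+\sigma G)$ is square integrable, $P_y$ is the sum of a constant, a bounded linear form and a bounded quadratic form on $H_h$.

*Part 3: replacement.* The covariance operator of $\xi_l$ has trace at most $M^2$. Hence there is a centered Gaussian element $\eta_l$ of $H_h$ with the same covariance. Take all the $\xi_l$ and $\eta_l$ independent, and note that $\sum_l\eta_l$ has the law of $Y$. We have
$$
\mathbb E\|\eta_l\|_{H_h}^4\le3\big(\mathbb E\|\eta_l\|_{H_h}^2\big)^2\le3M^4,
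$$
so $\mathbb E\|\eta_l\|_{H_h}^3\le3M^3$.

Matching of the first two moments gives $\mathbb EP_y(\xi_l)=\mathbb EP_y(\eta_l)$. By (7), for every $y$,
$$
\big|\mathbb E\Phi(y+\xi_l)-\mathbb E\Phi(y+\eta_l)\big|\le2M^3/\sigma^2.
$$
Replace the $\xi_l$ by the $\eta_l$ one at a time, conditioning at each step on the other summands. Together with Part 1, this yields
$$
d\Big(\sum_l\xi_l,\;Y\Big)\le2C\sigma\sqrt{\log(2/h)}+\frac{2mM^3}{\sigma^2}.
$$
Choose $\sigma=Mm^{1/3}\{\log(2/h)\}^{-1/6}$. ∎

### B.2 Main results

**Proof of Lemma 2.1.** Expand $f$ about $w$ to degree $(p-1)\wedge\underline\beta$. The remainder at $s$ is $O(|s-w|^{p\wedge\beta})$, and the Taylor polynomial integrates against $k_h(\cdot,w)$ to $f(w)$. The bias bound follows from (1).

Next, let $r_e=(1-\varepsilon_e)f_e-g_i-g_j+f$ for $e=\{i,j\}$. These functions are uniformly bounded and uniformly Lipschitz, so $\|r_e\|_{H_1}\lesssim1$. If $e'\ne e$, then conditioning on $\varepsilon_{e'}$ and the node variables of $e'$ fixes at most one of $A_i,A_j$. As $\mathbb E[r_e\mid A_i]=\mathbb E[r_e\mid A_j]=0$, we obtain $\mathbb E\langle r_e,r_{e'}\rangle_{H_1}=0$. By (1) and (5),
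$$
\mathbb E\|Q_n\|^2\lesssim\mathbb E\Big\|\frac1N\sum_er_e\Big\|_{H_1}^2\lesssim\frac1N. \qquad\blacksquare
$$

**Proof of Lemma 2.2.** Observations on disjoint edges are independent. Each edge shares exactly one node with $2(n-2)$ others. Two such observations are independent given the shared variable $A_i$, and $\mathbb E[\kappa_{W_{ij}}\mid A_i]=Kg_i$. These pairs therefore contribute
$$
\frac{2(n-2)}N\operatorname{Cov}[Kg_1(w),Kg_1(w')]
=\frac{n-2}{n-1}\operatorname{Cov}[L_n(w),L_n(w')]
$$
to $\Sigma_n(w,w')$. Adding the pairs of identical edges proves (4).

By the Cauchy–Schwarz inequality, $\int k_h(s,w)^2\,ds\ge1/(2h)$. If the continuous function $f$ is positive on $\mathcal W$, then uniformly in $w$,
$$
\operatorname{Var}[\kappa_{W_{12}}(w)]\ge\frac{\min_{\mathcal W}f}{2h}-\|Kf\|^2\gtrsim\frac1h.
$$
Also $\|Kg_1-g_1\|\lesssim h$, by (1) and the Lipschitz property of $g_1$. So for large $n$, the standard deviation of $Kg_1(w)$ is at least $D_{\rm lo}/2$ for all $w$; this is trivial if $D_{\rm lo}=0$. Substitute both bounds into (4). ∎

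**Proof of Lemma 3.1.** On the KMT space, realize $A_i$ as $F^{-1}(U_i)$, where $F^{-1}$ is the quantile function of $A_1$. Put $\ell_s(u)=f(s\mid F^{-1}(u))$ and
$$
\Lambda(s)=\int_0^1\ell_s\,d\alpha_n=\frac1{\sqrt n}\sum_i\{g_i(s)-f(s)\},
\qquad
\Lambda^\circ(s)=\int_0^1\ell_s\,d\mathbb B^\circ.
$$
These processes have the same covariance. The Gaussian process $\Lambda^\circ$ has a continuous version by Kolmogorov's criterion, since $\mathbb E|\Lambda^\circ(s)-\Lambda^\circ(s')|^2\le C_{\rm H}^2|s-s'|^2$.

Fix $s$. Since $F^{-1}$ is monotone, $\ell_s$ agrees almost everywhere with a right-continuous function of total variation at most $C_{\rm V}$. Using that version and integrating by parts, we have almost surely
$$
|\Lambda(s)-\Lambda^\circ(s)|=\Big|\int_0^1(\alpha_n-\mathbb B^\circ)\,d\ell_s\Big|\le C_{\rm V}\|\alpha_n-\mathbb B^\circ\|.
$$
The bound holds simultaneously for all rational $s$, and hence for all $s$ by continuity.

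Now $L_n=2n^{-1/2}K\Lambda$, so set $Z_n^L=2n^{-1/2}K\Lambda^\circ$. By (1) and KMT, $\mathbb E\|L_n-Z_n^L\|\lesssim(\log n)/n$. ∎

**Proof of Lemma 3.2.**

*Part 1: replacement given the nodes.* Fix a $1$-Lipschitz $\phi$ and condition on $\mathbf A$. Then $L_n$ is a fixed function, and $\phi(L_n+\cdot)$ is $1$-Lipschitz. By (6), $S_n$ is a sum of $N$ independent centered elements of $H_h$, each of norm at most $C/(Nh)$. By (3), its covariance is that of $\Gamma(\bar f)$. Apply Lemma A.1 and average over $\mathbf A$ to obtain
$$
d\big(L_n+S_n,\;L_n+\Gamma(\bar f)\big)\lesssim\frac{(N\log n)^{1/3}}{Nh}\lesssim a_n.
$$

*Part 2: removing the nodes from the noise.* Each $f_e$ is independent of $f_{e'}$ for all but $2n-3$ edges $e'$. For $s\in[0,1]$, this gives
$$
\operatorname{Var}[\bar f(s)]\le\frac4n\,\mathbb E[f_{e}(s)^2]\lesssim\frac{f(s)}n.
$$
Since $(\sqrt x-\sqrt y)^2\le(x-y)^2/y$, it follows that $\mathbb E\big(\sqrt{\bar f(s)}-\sqrt{f(s)}\big)^2\lesssim1/n$. This also holds where $f(s)=0$, because there $\bar f(s)=0$ almost surely. By (5), the Itô isometry in $H_h$ and (6),
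$$
\mathbb E\|\Gamma(\bar f)-\Gamma(f)\|^2
\le\frac2N\int_0^1\|\kappa_s\|_{H_h}^2\,\mathbb E\Big(\sqrt{\bar f(s)}-\sqrt{f(s)}\Big)^2ds
\lesssim\frac1{n^3h^2}\le a_n^2.
$$
With Part 1, this proves the bound $a_n$.

*Part 3: small bandwidths.* For the bound $b_n$, it suffices to show that $\mathbb E\|X\|\lesssim b_n$ for $X=S_n$ and for $X=\Gamma(f)$. Let $t=(\log n)/b_n$.

The summands of $tS_n(w)$ are bounded by $Ct/(Nh)\lesssim b_n\lesssim1$. By (1) and (3), their conditional variances add up to at most $Ct^2/(Nh)\lesssim\log n$. Conditional independence and the inequality $e^z\le1+z+Cz^2$ for bounded $z$ now give
$$
\sup_w\mathbb E\cosh(2tX(w))\le n^C
$$
for $X=S_n$. The same holds for $X=\Gamma(f)$, since $t\Gamma(f)(w)$ is centered Gaussian with variance $O(\log n)$. In both cases, (6) also gives
$$
\mathbb E\int_0^1X'(w)^2\,dw\le h^{-1}\,\mathbb E\|X\|_{H_h}^2\lesssim\frac1{Nh^3}\le n^C.
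$$

The maximum of a function on $[0,1]$ is at most its integral plus its total variation. Applied to $\cosh(tX)$, this shows that
$$
\cosh(t\|X\|)\le\int_0^1\big(1+t|X'(w)|\big)\cosh(tX(w))\,dw.
$$
By the Cauchy–Schwarz inequality, $\cosh^2z\le\cosh2z$ and $t\lesssim n$, the right-hand side has expectation at most $n^{C'}$. Jensen's inequality yields $t\,\mathbb E\|X\|\le\log(2n^{C'})$, so $\mathbb E\|X\|\lesssim b_n$. ∎

**Proof of Theorem 3.1.** Take $Z_n^L$ independent of $\mathbb B$. Since $\Gamma(f)$ is also independent of $L_n$, the decomposition (2) and Lemmas 2.1, 3.1 and 3.2 give
$$
\begin{aligned}
d\big(\widehat f-\mathbb E\widehat f,\;Z_n^L+\Gamma(f)\big)
&\le\mathbb E\|Q_n\|+d\big(L_n+S_n,\,L_n+\Gamma(f)\big)+d(L_n,Z_n^L)\\
&\lesssim\frac{\log n}n+a_n\wedge b_n.
\end{aligned}
$$

To match the covariance exactly, let $\zeta=\int_{\mathbb R}\sqrt f\,d\mathbb B$, which is standard normal, and define
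$$
Z_n=\sqrt{\frac{n-2}{n-1}}\;Z_n^L+\Gamma(f)-\frac{\zeta\,Kf}{\sqrt N}.
$$
The last two terms together equal $N^{-1/2}\int_{\mathbb R}(\kappa_s-Kf)\sqrt{f(s)}\,d\mathbb B(s)$, whose covariance is the first term of (4). Thus $Z_n$ is a continuous centered Gaussian process with covariance $\Sigma_n$.

We have $\mathbb E\|Z_n^L\|\le\mathbb E\|L_n\|+d(L_n,Z_n^L)\lesssim1$ and $\|Kf\|\lesssim1$. Hence $\mathbb E\|Z_n-Z_n^L-\Gamma(f)\|\lesssim1/n$, and so
$$
d\big(\widehat f-\mathbb E\widehat f,\;Z_n\big)\lesssim\frac{\log n}n+a_n\wedge b_n.
$$
Kantorovich–Rubinstein duality provides a coupling attaining this distance. To realize it alongside the data, draw $Z_n$ from its conditional law given $\widehat f$ under that coupling. ∎

**Proof of Theorem 3.2.** Let $Z_n$ be as in Theorem 3.1, and let $\zeta'$ be an independent standard normal variable. Define
$$
Z_n^T(w)=\frac{Z_n(w)+\zeta'B_n(w)}{\sqrt{\Sigma_n(w,w)}}.
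$$
The numerator has covariance $\Sigma_n(w,w')+B_n(w)B_n(w')$, so $\mathbb E[Z_n^T(w)Z_n^T(w')]=\mathbb E[T_n(w)T_n(w')]$. Replacing $\zeta'$ by zero gives the covariance of $T_n$ instead. In either case,
$$
\mathbb E\|T_n-Z_n^T\|\le
\frac{\mathbb E\|\widehat f-\mathbb E\widehat f-Z_n\|+2\|B_n\|}{\inf_w\sqrt{\Sigma_n(w,w)}}.
$$
The result follows from Theorem 3.1 and Lemmas 2.1 and 2.2. ∎
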